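\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\rd}{\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal slope condition]{The optimal slope condition for orbital stability with higher dimensional symmetry groups}
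\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study relative equilibria of Hamiltonian systems on Banach spaces with a symmetry group of any dimension, allowing the Hessian of the action $W$ to be arbitrarily degenerate. We give a slope condition on $W$ which is necessary and sufficient for energy and momentum to confine the motion. It holds when $W$ lies strictly above its tangent plane along a submanifold whose dimension is the Morse index. When it fails, arbitrarily small kicks destroy stability, and for torus actions no weaker condition on $W$ and the Morse index implies orbital stability. We also prove a slope criterion that needs neither a kernel condition nor a family of relative equilibria. The results are illustrated on Schr\"odinger systems and compared with those of De Bi\`evre and Rota Nodari.
\end{abstract}
\maketitle

\section{Introduction}
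Relative equilibria of a Hamiltonian system with symmetry group $G$ usually come in families $u_\xi$, labelled by a velocity $\xi$ in the Lie algebra of $G$. Each $u_\xi$ is a critical point of $\Lcal_\xi=H-\xi\cdot F$, where $H$ is the energy and $F$ the momentum map. A \emph{slope condition} deduces orbital stability from two pieces of data: the function $W(\xi)=\Lcal_\xi(u_\xi)$ and the Morse index $n$ of $u_\xi$. The Vakhitov--Kolokolov condition \cite{VK,GSS1} asks that $W''>0$ when $\dim G=n=1$. The aim of this paper is to find the weakest condition of this kind, for groups of any dimension.

Higher dimensional groups were treated by Grillakis, Shatah and Strauss \cite{GSS2}. Building on \cite{DGR}, De Bi\`evre and Rota Nodari \cite{DR} completed and extended their theory. They prove that $H$ is coercive on the level set of $F$, transversally to the group orbit, under four assumptions: $D^2W$ is non-degenerate, the kernel of $D^2\Lcal_\xi$ is the tangent space to the orbit, there is a spectral gap, and $D^2W$ has $n$ positive eigenvalues.

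Such a count of eigenvalues is inconclusive on the boundary of the region where it applies, since $D^2W$ or $D^2\Lcal_\xi$ typically degenerates there. For $\dim G=n=1$, the case $W''=0$ was studied by Comech and Pelinovsky \cite{CP}, Ohta \cite{Oh} and Maeda \cite{Mae}. In particular, Maeda proves stability when $W$ is strictly convex and satisfies a technical growth condition. For several parameters there are asymptotic studies of the threshold \cite{PK,Sk} and instability theorems for particular equations, such as \cite{Fu}. We know of no general stability criterion in that case.

Our main result, Theorem~\ref{thm:main}, provides one. In its simplest form, it asks that $W$ lie strictly above its tangent plane along some $n$-dimensional submanifold. The submanifold may have to be curved: we give a stable example with $n=1$ in which $W$ lies \emph{below} its tangent plane along every straight line. In its exact form the condition is necessary and sufficient for the conservation of $H$ and $F$ to confine the motion. It is also equivalent to stability under small kicks that conserve the momentum and supply almost no energy. Moreover, the order of growth of $W$ determines that of $H$; order two corresponds to the coercivity proved in \cite{DR}.

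A second result, Theorem~\ref{thm:general}, removes the kernel condition, the existence of the family $u_\xi$ and the regularity of $F$. The Morse index is then replaced by a topological index, and $W$ by the set of nearby critical values.

One would like the slope condition to be necessary for the orbital stability of each individual system. The analogous converse of the Lagrange--Dirichlet theorem for analytic mechanical systems is the subject of the recent preprint \cite{BJK}. In our setting such a statement is false (Remark~\ref{rem:gyro}). We prove instead that, for a compact group acting freely, a finite dimensional system violating the condition is destabilized by an arbitrarily weak coupling to harmonic oscillators which changes neither $W$ nor $n$ (Theorem~\ref{thm:optimal}). For a torus, it follows that the data $(W,n)$ force orbital stability if and only if our condition holds.

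Section~\ref{s:method} sets up the framework, and Section~\ref{s:main} states Theorem~\ref{thm:main}. It is proved in Section~\ref{s:proof}, using the lemmas of Section~\ref{s:lemmas}. Section~\ref{s:general} treats arbitrary kernels and Section~\ref{s:optimal} optimality. Examples are given in Section~\ref{s:examples}, and Section~\ref{s:link} explains how the results of \cite{DR} are recovered.

\section{The energy-momentum method}\label{s:method}
\subsection{Hamiltonian systems with symmetry}
We work in the framework of \cite{DGR,DR}, of which we retain the following.

\smallskip
\noindent{\bf Hypothesis A.} $E$ is a real Banach space, $\Dcal\subset E$ is dense, and $\Jcal:E\to E^*$ is bounded, linear, injective and antisymmetric. A connected Lie group $G$ of dimension $m$, with Lie algebra $\g$, acts symplectically on $E$ and preserves $\Dcal$. For $u\in\Dcal$ the map $g\mapsto gu$ is $C^1$, and $\eta u:=\frac{\rd}{\rd t}e^{t\eta}u|_{t=0}$ satisfies
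\[
\Jcal(\eta u)=\eta\cdot D_uF,\qquad \eta\in\g,
\]
where $F\in C^2(E,\g^*)$ is $\Ad^*$-equivariant. The function $H\in C^2(E,\R)$ is $G$-invariant. The equation $\Jcal\dot u=D_uH$ has a flow $\Phi_t$ on $E$ which has continuous trajectories, commutes with $G$, and conserves $H$ and $F$.

\smallskip
\noindent{\bf Hypothesis B.} The action is linear, isometric and strongly continuous, and no $\eta\ne0$ acts trivially.

\smallskip
We say that $F$ is \emph{regular} at $u$ if $D_uF$ is onto. For $u\in\Dcal$ this means that $\eta\mapsto\eta u$ is injective, and it implies the last part of Hypothesis B.

\begin{lemma}\label{lem:compact}
Under Hypotheses A and B, the group $\Ad(G)$ is compact.
\end{lemma}
\begin{proof}
Differentiating $(\Jcal gu)(gv)=(\Jcal u)(v)$ gives $D_uF(v)=D_vF(u)$ on $\Dcal\times\Dcal$, hence on $E\times E$. So $u\mapsto D_uF$ is linear and $F$ is bounded on bounded sets. Therefore $\Ad_g^*F(u)=F(gu)$ is bounded in $g$ for every $u$. Since no $\eta\neq0$ acts trivially, $F(E)$ spans $\g^*$. Thus $\Ad(G)$ is bounded and preserves an inner product. It is then the adjoint group of a compact Lie algebra, which is compact.
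\end{proof}

From now on, $\g$ and $\g^*$ carry invariant Euclidean norms.

\subsection{Relative equilibria and orbital stability}
Let $\Lcal_\xi=H-\xi\cdot F$. Equivariance gives
\begin{equation}\label{eq:equiv}
\Lcal_{\Ad_g\xi}(gu)=\Lcal_\xi(u).
\end{equation}
We fix a solution $(u_*,\xi_*)\in\Dcal\times\g$ of the stationary equation
\begin{equation}\label{eq:stat}
D_u\Lcal_\xi=0,
\end{equation}
and write
\[
h=H(u_*),\quad \mu=F(u_*),\quad \Sigma=F^{-1}(\mu),\quad \Ocal=G_\mu u_*,\quad DF=D_{u_*}F,\quad \Bcal=D^2_{u_*}\Lcal_{\xi_*}.
\]
Here $G_\mu$ is the stabilizer of $\mu$, with Lie algebra $\g_\mu$; likewise $\g_\xi$ is the centralizer of $\xi$. We also set
\[
\Acal(u,\xi)=H(u)-h-\xi\cdot(F(u)-\mu),\qquad \Sigma^c=\{u\in\Sigma\mid H(u)<c\}.
\]
Distances are denoted by $\rd$.

\begin{definition}
We say that $u_*$ has one of the following properties if for every $\varepsilon>0$ there is $\delta>0$ such that the objects listed stay within distance $\varepsilon$ of $\Ocal$.
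\begin{itemize}
\item \emph{Orbitally stable}: all trajectories starting within $\delta$ of $u_*$.
\item \emph{Confined}: all continuous paths starting within $\delta$ of $u_*$ along which $H\le h+\delta$ and $|F-\mu|\le\delta$.
\item \emph{Stable under kicks}: all \emph{$\delta$-chains}, that is, finite sequences $v_0=u_*,v_1,v_2,\dots$ in $\Sigma^{h+\delta}$ with $\|v_{k+1}-\Phi_1(v_k)\|<\delta$.
\end{itemize}
\end{definition}

Confinement implies orbital stability. It expresses that stability follows from the conservation of $H$ and $F$ alone; compare the topological approach of \cite{PRW}. The chains are pseudo-orbits in the sense of Conley \cite{Co}.

\subsection{Slices}
Let $K$ be a closed subgroup of $G_\mu$, with Lie algebra $\mathfrak k$. Choose $\eta_j\in\mathfrak k$ such that the $\eta_ju_*$ form a basis of $\mathfrak ku_*$. The functionals in $\Jcal\Dcal$ separate points, so their span contains functionals $\ell_i$ with $\ell_i(\eta_ju_*)=\delta_{ij}$. We call
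\[
S=u_*+X,\qquad X=\textstyle\bigcap_i\Ker\ell_i,
\]
a \emph{$K$-slice}. Since $(\Jcal v)(gu)=(\Jcal g^{-1}v)(u)$, the maps $(g,u)\mapsto\ell_i(gu)$ are $C^1$ on $G\times E$. The implicit function theorem gives a $C^1$ map $\gamma$ from a neighbourhood of $u_*$ to $K$ such that $\gamma(u)u\in S$, and $\gamma(u)=e$ for $u\in S$.

\begin{lemma}\label{lem:paths}
Let $S$ be a $G_\mu$-slice, and suppose $u_*$ is not confined. For every small $r>0$ there are paths $v_j:[0,1]\to S$, defined for large $j$, such that
\[
v_j(0)\to u_*,\quad \|v_j(t)-u_*\|\le r=\|v_j(1)-u_*\|,\quad H(v_j(t))\le h+\tfrac1j,\quad |F(v_j(t))-\mu|\le\tfrac1j.
\]
\end{lemma}
\begin{proof}
Take $\varepsilon$ for which confinement fails, and $r<\varepsilon$ such that $\gamma$ is defined on the ball of radius $2r$ about $u_*$. Let $u(t)$ be an offending path for $\delta=1/j$. Choose a finite subdivision $(t_i)$ such that $\|u(t)-u(t_i)\|<r$ on $[t_i,t_{i+1}]$. Put $g(0)=\gamma(u(0))$. As long as $\|g(t_i)u(t_i)-u_*\|\le r$, put $g(t)=\gamma(g(t_i)u(t))g(t_i)$ on $[t_i,t_{i+1}]$. Then $g(t)u(t)$ is a continuous path in $S$, with the same values of $H$ and $|F-\mu|$ as $u(t)$. Since $\|g(t)u(t)-u_*\|\ge\rd(u(t),\Ocal)$, it reaches distance $r$ from $u_*$. We stop it there.
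\end{proof}

\section{Main result: the degenerate slope condition}\label{s:main}
As in \cite{DR}, we first suppose that $u_*$ belongs to a family.

\smallskip
\noindent{\bf Hypothesis C.} There is a $C^1$ map $\xi\mapsto u_\xi\in E$, defined near $\xi_*$ in $\g$, such that $u_{\xi_*}=u_*$ and each $u_\xi$ lies in $\Dcal$ and solves \eqref{eq:stat}.

\smallskip
The function $W(\xi)=\Lcal_\xi(u_\xi)$ satisfies $D_\xi W=-F(u_\xi)$, so it is $C^2$. Its height above its tangent plane at $\xi_*$ is
\[
W_*(\xi)=W(\xi)-W(\xi_*)-D_{\xi_*}W(\xi-\xi_*)=\Acal(u_\xi,\xi).
\]
We write $D^2W$ for its Hessian at $\xi_*$, and $p$ and $d_0$ for the numbers of positive and zero eigenvalues of $D^2W$. Let $\Xi=\Ad_{G_\mu}\xi_*$ be the set of velocities along $\Ocal$. It is a compact manifold by Lemma~\ref{lem:compact}, and $\Xi=\{\xi_*\}$ if $G$ is commutative. Finally, $n$ denotes the Morse index of $\Bcal$.

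\begin{definition}
The \emph{slope condition} holds along an $n$-dimensional $C^1$ submanifold $M\ni\xi_*$ of $\g$ if
\begin{equation}\tag{S}\label{S}
\text{the connected component of $\xi_*$ in $\{\xi\in M\mid W_*(\xi)\le0\}$ is contained in $\Xi$.}
\end{equation}
We say that it holds if it holds along some such $M$.
\end{definition}

Since $\mu=-D_{\xi_*}W$, this condition involves only $W$ and $n$. It is satisfied if $W_*>0$ on $M\setminus\Xi$, but it also allows $W_*$ to oscillate.

There is an explicit candidate for $M$. Fix any maximal negative definite subspace $N$ of $D^2W$, and define the \emph{ridge}
\[
M_N=\{\xi\text{ close to }\xi_*\mid D_\xi W_*|_N=0\}.
\]
If $\g=P\oplus N$, the ridge is the $C^1$ graph of the map sending $a\in P$ to the local maximizer of $b\in N\mapsto W_*(\xi_*+a+b)$. Its dimension is $p+d_0$.

We call a bounded symmetric bilinear form \emph{essentially coercive} if it is coercive on a closed subspace of finite codimension. This replaces the spectral assumptions of \cite{DR}.

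\begin{theorem}\label{thm:main}
Suppose Hypotheses A, B and C hold, $F$ is regular at $u_*$, the form $\Bcal$ is essentially coercive, and $\Ker\Bcal\subset\g u_*$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the slope condition holds;
\item $p+d_0=n$ and the slope condition holds along $M_N$;
\item $u_*$ is confined.
\end{enumerate}
In that case $u_*$ is orbitally stable. If every solution $u\in\Sigma$ of \eqref{eq:stat} satisfies $\Phi_t(u)\in G_\mu u$ for all $t$, they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item $u_*$ is stable under kicks.
\end{enumerate}
Finally, let $s\ge2$. An estimate
\begin{equation}\label{eq:Hgrowth}
H(u)-h\ge c\,\rd(u,\Ocal)^s\qquad\text{for all $u\in\Sigma$ close to $\Ocal$}
\end{equation}
holds with some $c>0$ if and only if, for some $c'>0$ and some $n$-dimensional $C^1$ submanifold $M\ni\xi_*$,
\begin{equation}\label{eq:Wgrowth}
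W_*(\xi)\ge c'\,\rd(\xi,\Xi)^s\qquad\text{for all }\xi\in M.
\end{equation}
\end{theorem}

The proviso before (d) is automatic in finite dimension. In the setting of \cite{DR} it holds when the solutions of \eqref{eq:stat} lie in $\Dcal$ \cite[Theorem 2.2]{DR}. The equivalence of (a), (b) and (c) does not use the flow.

\section{Useful lemmas}\label{s:lemmas}
The first lemma collects standard facts.

\begin{lemma}\label{lem:fred}
Let $\mathcal Q$ be an essentially coercive form on a Banach space $X$.
\begin{enumerate}
\item $X$ has an equivalent Hilbert norm, and $\mathcal Q:X\to X^*$ is Fredholm of index zero, with finite Morse index. On any closed subspace $\mathcal Q$ is essentially coercive, and it is coercive there if it is positive definite.
\item Let finitely many $\ell'_i\in X^*$ separate the points of $\Ker\mathcal Q$. If $f$ is $C^2$ on a closed ball and $\sup\|D^2f-\mathcal Q\|$ is small enough, then on that ball
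\[
\|x-x'\|\le C\Big(\|D_xf-D_{x'}f\|+\sum_i|\ell_i'(x-x')|\Big).
\]
In particular, any sequence with $D_{x_j}f\to0$ has a convergent subsequence.
\item For such an $f$, suppose $f(x_j)\to c$ and $f\ge c$ on balls of fixed radius centred at the $x_j$. Then a subsequence of $(x_j)$ converges to a critical point of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be coercive on $X_1$, closed and of finite codimension. By the Riesz theorem, $X$ is the direct sum of $X_1$ and its finite dimensional $\mathcal Q$-orthogonal. Diagonalizing $\mathcal Q$ on the latter gives (1); for a closed subspace, intersect it with $X_1$. The operator $(\mathcal Q,\ell')$ is injective with closed range, hence bounded below, and (2) follows from the mean value inequality. In (3), Taylor's formula gives $t\|D_{x_j}f\|\le f(x_j)-c+Ct^2$ for small $t>0$, so $D_{x_j}f\to0$.
\end{proof}

In the rest of this section the hypotheses of Theorem~\ref{thm:main} are in force. Let $u'_\eta$ be the derivative of $u_\xi$ at $\xi_*$ in the direction $\eta$. We differentiate $D_{u_\xi}\Lcal_\xi=0$ in $\xi$, and $D_{gu_*}\Lcal_{\Ad_g\xi_*}=0$ in $g$. As in \cite[Lemma 4.2]{DR}, this gives
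\begin{equation}\label{eq:ident}
\Bcal(u'_\eta,\cdot)=\eta\cdot DF,\qquad D^2W(\eta,\eta)=-\Bcal(u'_\eta,u'_\eta),\qquad \Bcal(\eta u_*,\cdot)=[\eta,\xi_*]\cdot DF.
\end{equation}
The third identity and regularity show that $\Ker\Bcal=\g_{\xi_*}u_*$. The first gives $\Ker\Bcal\subset\Ker DF$, so $\g_{\xi_*}\subset\g_\mu$ by equivariance.

Extend a basis of $\g_{\xi_*}$ to a basis $(\eta_j)$ of $\g_\mu$, and choose the $\ell_i$ accordingly. We obtain a $G_\mu$-slice $S$, contained in a slice $S_0=u_*+X_0$ for the connected group with Lie algebra $\g_{\xi_*}$. The form $\Bcal$ is non-degenerate on $X_0$, with Morse index $n$. Hence, for $\xi$ close to $\xi_*$, the function $\Lcal_\xi|_{S_0}$ has exactly one critical point near $u_*$.

\begin{lemma}\label{lem:family}
Without changing $W$ near $\xi_*$, we may assume that $u_\xi\in S_0$. Then, for $\xi$ close to $\xi_*$:
\begin{enumerate}
\item if $\xi\in\Xi$, then $W_*(\xi)=0$ and $u_\xi=g(\xi)u_*$, where $g(\xi)\in G_\mu$ tends to $e$ as $\xi\to\xi_*$;
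\item $C^{-1}\rd(\xi,\Xi)\le\rd(u_\xi,\Ocal)\le C\,\rd(\xi,\Xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:equiv} in $g$, with $u=u_\xi$, gives $[\eta,\xi]\cdot F(u_\xi)=0$. Hence $W(\Ad_g\xi)=W(\xi)$ for $g$ close to $e$. Let $\gamma$ be the map associated with $S_0$. As its values fix $\xi_*$, the $C^1$ map
\[
\zeta\mapsto\xi=\Ad_{\gamma(u_\zeta)}\zeta=\xi_*+\Ad_{\gamma(u_\zeta)}(\zeta-\xi_*)
\]
has derivative the identity at $\xi_*$. The point $\gamma(u_\zeta)u_\zeta\in S_0$ is critical for $\Lcal_\xi$, with critical value $W(\zeta)=W(\xi)$. We take it as the new $u_\xi$.

Near $e$, the set $\{g\in G_\mu\mid gu_*\in S_0\}$ is a $C^1$ manifold whose tangent space is a complement of $\g_{\xi_*}$ in $\g_\mu$. So $g\mapsto\Ad_g\xi_*$ maps it diffeomorphically onto a neighbourhood of $\xi_*$ in $\Xi$. For such $g$, uniqueness gives $u_{\Ad_g\xi_*}=gu_*$. This proves (1), and the upper bound in (2) follows since $u_\xi$ is Lipschitz in $\xi$.

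A point $v\in\Ocal$ solves \eqref{eq:stat} with some $\xi'\in\Xi$. Thus $(\xi'-\xi)\cdot D_vF=D_v\Lcal_\xi-D_{u_\xi}\Lcal_\xi$. If $v$ is close to $u_*$, regularity gives $|\xi'-\xi|\le C\|v-u_\xi\|$, which proves the lower bound.
\end{proof}

For a subspace $Y\subset E$, write $Y^\circ=\{\eta\in\g\mid\eta\cdot DF=0\text{ on }Y\}$.

\begin{lemma}\label{lem:ann}
Let $Y$ be an $n$-dimensional negative definite subspace for $\Bcal$. Then $D^2W$ is negative definite on $Y^\circ$. In particular $p+d_0\le n$.
\end{lemma}
\begin{proof}
On the $\Bcal$-orthogonal of $Y$, the form $\Bcal$ is non-negative. By the Cauchy--Schwarz inequality, its null vectors there belong to $\Ker\Bcal$. If $0\ne\eta\in Y^\circ$, then $u'_\eta$ lies in this orthogonal by \eqref{eq:ident}. It is not in $\Ker\Bcal$, because $\eta\cdot DF\ne0$. Hence $D^2W(\eta,\eta)<0$. Finally, $\dim Y^\circ\ge m-n$.
\end{proof}

The next two lemmas compare $H-h$ with $W_*$ in both directions. Their remainders have a definite sign, which is why nothing need be assumed on the order of vanishing of $W_*$. Both use Taylor's formula in the form
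\begin{equation}\label{eq:taylor}
\Acal(u,\xi)-W_*(\xi)=\Lcal_\xi(u)-\Lcal_\xi(u_\xi)=\tfrac12\Bcal(u-u_\xi,u-u_\xi)+o(1)\|u-u_\xi\|^2,
\end{equation}
where $o(1)\to0$ as $(u,\xi)\to(u_*,\xi_*)$. The idea of letting the velocity depend on the point goes back to the one-parameter theory \cite{Sh,GSS1,Mae}.

\begin{lemma}\label{lem:lower}
Let $M\ni\xi_*$ be an $n$-dimensional $C^1$ submanifold with $D^2W\ge0$ on $T_{\xi_*}M$. There are $c>0$ and a $C^1$ map $\hat\xi$ from a neighbourhood of $u_*$ in $S_0$ to $M$, with $\hat\xi(u_*)=\xi_*$, such that
\begin{equation}\label{eq:lower}
\Acal(u,\hat\xi(u))\ge W_*(\hat\xi(u))+c\|u-u_{\hat\xi(u)}\|^2.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fred}, there is a $\Bcal$-orthogonal splitting $X_0=Y\oplus X_+$, with $\Bcal$ negative definite on $Y$ and coercive on $X_+$. Consider the equation $D_u\Lcal_\xi|_Y=0$ for $\xi\in M$. Its derivative in $\xi$ at $(u_*,\xi_*)$ is $\eta\mapsto-\eta\cdot DF|_Y$. By Lemma~\ref{lem:ann}, $T_{\xi_*}M\cap Y^\circ=\{0\}$, so this is an isomorphism from $T_{\xi_*}M$ to $Y^*$. The implicit function theorem gives a solution $\xi=\hat\xi(u)$.

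Write $u-u_\xi=y+x$ with $y\in Y$ and $x\in X_+$. Then
\[
0=(D_u\Lcal_\xi-D_{u_\xi}\Lcal_\xi)(y)=\Bcal(y,y)+o(1)\|y\|\,\|u-u_\xi\|.
\]
Hence $\|y\|=o(1)\|u-u_\xi\|$, and \eqref{eq:taylor} gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose $\Bcal\ge0$ on $\Ker DF$. Then $p+d_0=n$. Moreover, there are $c>0$ and a continuous map $\hat u:M_N\to\Sigma$, with $\hat u(\xi_*)=u_*$, such that
\begin{equation}\label{eq:upper}
H(\hat u(\xi))-h\le W_*(\xi)-c\|\hat u(\xi)-u_\xi\|^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:ident}, $\Bcal$ is positive definite on $\{u'_\eta\mid\eta\in N\}$. The $\Bcal$-orthogonal of this space therefore contains an $n$-dimensional negative definite subspace $Y$, and $N\subset Y^\circ$ by \eqref{eq:ident}. Lemma~\ref{lem:ann} and the maximality of $N$ give $N=Y^\circ$. By assumption $DF$ is injective on $Y$. So $\dim N=m-n$, that is, $p+d_0=n$.

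Choose a subspace $Z$ such that $DF:Y\oplus Z\to\g^*$ is an isomorphism. Since $DF(Y)$ is the annihilator of $N$, the map $z\mapsto DF(z)|_N$ is injective on $Z$. The implicit function theorem gives $y(\xi)\in Y$ and $z(\xi)\in Z$, continuous and vanishing at $\xi_*$, such that $\hat u=u_\xi+y+z\in\Sigma$. On the ridge, $F(u_\xi)-\mu=-D_\xi W_*$ vanishes on $N$. Therefore
\[
0=(F(\hat u)-F(u_\xi))|_N=DF(z)|_N+o(1)(\|y\|+\|z\|).
\]
Hence $\|z\|=o(1)\|y\|$. Since $\Acal(\hat u,\xi)=H(\hat u)-h$, formula \eqref{eq:taylor} gives \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
We use an intermediate property:
\begin{itemize}
\item[(e)] for every $\varepsilon>0$ there is $\delta>0$ such that all paths in $\Sigma^{h+\delta}$ starting at $u_*$ stay within $\varepsilon$ of $\Ocal$.
\end{itemize}
Clearly (b)$\Rightarrow$(a) and (c)$\Rightarrow$(e). By invariance, there is a uniform neighbourhood of $\Ocal$ on which $F$ is regular, and on which $H$ and the derivatives of $H$ and $F$ are bounded.

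\subsection{The slope condition and confinement}
\emph{Proof of} (a)$\Rightarrow$(c). Let \eqref{S} hold along $M$. Then $D^2W\ge0$ on $T_{\xi_*}M$. Otherwise $W_*$ would be negative along an arc of $M$ issuing from $\xi_*$. By \eqref{S} this arc would lie in $\Xi$, contradicting Lemma~\ref{lem:family}(1). So Lemma~\ref{lem:lower} applies.

Suppose $u_*$ is not confined, and take the paths $v_j$ of Lemma~\ref{lem:paths} with $r$ small. The sets $\Gamma_j=\hat\xi(v_j([0,1]))$ are compact and connected, and lie in a fixed small compact piece of $M$. By \eqref{eq:lower}, $W_*\le C/j$ on $\Gamma_j$. A subsequence converges in the Hausdorff metric to a connected set $\Gamma\ni\xi_*$ on which $W_*\le0$. By \eqref{S}, $\Gamma\subset\Xi$.

We may assume $\hat\xi(v_j(1))\to\xi\in\Gamma$. Since $W_*(\xi)=0$, inequality \eqref{eq:lower} forces $v_j(1)\to u_\xi=g(\xi)u_*$. Thus $g(\xi)u_*\in S$, with $g(\xi)\in G_\mu$ close to $e$. The map $g\mapsto(\ell_i(gu_*-u_*))_i$ is a local diffeomorphism on $G_\mu$ at $e$, so $g(\xi)=e$. This contradicts $\|v_j(1)-u_*\|=r$.

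\smallskip
\emph{Proof of} (e)$\Rightarrow$(b). Near $\Ocal$ the set $\Sigma$ is a manifold. So, for $\varepsilon$ small and $\delta$ as in (e), the path component of $u_*$ in $\Sigma^{h+\delta}$ is open and closed in $\Sigma^{h+\delta}$. Letting $\varepsilon\to0$, we see that every connected subset of $\{u\in\Sigma\mid H(u)\le h\}$ containing $u_*$ lies in $\overline\Ocal$, where $H=h$.

If $\Bcal(v,v)<0$ for some $v\in\Ker DF$, then $H<h$ along an arc of $\Sigma$ issuing from $u_*$ in the direction $v$. This is excluded, so Lemma~\ref{lem:upper} applies. Let $\Gamma$ be the component of $\xi_*$ in $\{\xi\in M_N\mid W_*(\xi)\le0\}$. By \eqref{eq:upper}, $H\le h$ on the connected set $\hat u(\Gamma)$. Hence $\hat u(\Gamma)\subset\overline\Ocal$ and $H=h$ there. Now \eqref{eq:upper} gives $u_\xi=\hat u(\xi)\in\overline\Ocal$ for $\xi\in\Gamma$. By Lemma~\ref{lem:family}(2), $\Gamma\subset\Xi$.

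\subsection{The order of growth}
Assume \eqref{eq:Wgrowth}. It implies \eqref{S}, so Lemma~\ref{lem:lower} applies. A point $u\in\Sigma$ close to $\Ocal$ can be moved by $G_\mu$ into $S$, close to $u_*$. With $\xi=\hat\xi(u)$ we then have
\[
H(u)-h\ge c'\rd(\xi,\Xi)^s+c\|u-u_\xi\|^2,\qquad \rd(u,\Ocal)\le\|u-u_\xi\|+C\,\rd(\xi,\Xi),
\]
and \eqref{eq:Hgrowth} follows. Conversely, \eqref{eq:Hgrowth} implies $\Bcal\ge0$ on $\Ker DF$. By Lemma~\ref{lem:upper}, the ridge has dimension $n$, and on it
\[
W_*(\xi)\ge c\,\rd(\hat u(\xi),\Ocal)^s+c\|\hat u(\xi)-u_\xi\|^2\ge c''\rd(u_\xi,\Ocal)^s.
\]
Lemma~\ref{lem:family}(2) gives \eqref{eq:Wgrowth}.

\subsection{Stability under kicks}
\emph{Proof of} (c)$\Rightarrow$(d). Join $v_k$ to $\Phi_1(v_k)$ by the trajectory, and $\Phi_1(v_k)$ to $v_{k+1}$ by a segment. As long as this path stays near $\Ocal$, it satisfies $H\le h+C\delta$ and $|F-\mu|\le C\delta$, with $C$ independent of $k$. Confinement and induction on $k$ give (d).

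\smallskip
\emph{Proof of} (d)$\Rightarrow$(e). Poincar\'e recurrence is not available in infinite dimension, so we argue by induction on the energy. Let $\varepsilon$ be small and let $\delta\le\varepsilon$ be given by (d). Let $\Rcal\subset\Sigma^{h+\delta}$ be the set of $G_\mu$-translates of points of $\delta$-chains. It lies within $\varepsilon$ of $\Ocal$, and
\begin{equation}\label{eq:step}
u\in\Rcal,\quad v\in\Sigma^{h+\delta},\quad\|v-\Phi_1(u)\|<\delta\quad\Longrightarrow\quad v\in\Rcal.
\end{equation}
Call $c\le h+\delta$ \emph{good} if every path in $\Sigma^c$ that starts in $\Rcal$ stays in $\Rcal$. It suffices to show that $h+\delta$ is good. Since $H$ is bounded below on $\Rcal$, good values exist. Their supremum $c$ is good, because paths are compact. Suppose $c<h+\delta$.

Let $Z_c$ be the union of $\Sigma^c$ and the set of critical points of $H|_\Sigma$ at level $c$, that is, of solutions of \eqref{eq:stat} in $\Sigma$ with $H=c$. We claim that there is $c'\in(c,h+\delta)$ such that
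\begin{equation}\label{eq:shadow}
u\in\Sigma^{c'},\quad\rd(u,\Ocal)\le2\varepsilon\quad\Longrightarrow\quad\rd(u,Z_c)<\delta/3.
\end{equation}
Otherwise, by invariance, there are $u_j\in\Sigma^{c+1/j}$ within $3\varepsilon$ of $u_*$ such that $\rd(u_j,Z_c)\ge\delta/3$. Then $H|_\Sigma\ge c$ on balls of fixed radius about the $u_j$, and $H(u_j)\to c$. In a chart of $\Sigma$ at $u_*$, the Hessian of $H$ at the origin is the restriction of $\Bcal$ to $\Ker DF$. As $\varepsilon$ is small, Lemma~\ref{lem:fred}(3) gives a subsequence converging to a point of $Z_c$. This contradiction proves the claim.

If $y\in Z_c\cap\Rcal$, then $\Phi_{-1}(y)\in\Rcal$. When $H(y)<c$ this holds because $c$ is good, and otherwise because $\Phi_{-1}(y)\in G_\mu y$. So, by \eqref{eq:step}, $\Rcal$ contains every point of $\Sigma^{h+\delta}$ at distance less than $\delta$ from $Z_c\cap\Rcal$. In particular, it contains
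\[
A=\{u\in\Sigma^{c'}\mid\rd(u,Z_c\cap\Rcal)<\delta/3\}.
\]
Let $u\in A$ and $u'\in\Sigma^{c'}$ with $\|u-u'\|<\delta/3$. By \eqref{eq:shadow} there is $y'\in Z_c$ with $\|u'-y'\|<\delta/3$. Then $\rd(y',Z_c\cap\Rcal)<\delta$, so $y'\in\Rcal$ and $u'\in A$. Thus $A$ is open and closed in $\Sigma^{c'}$.

Finally, let $u\in\Rcal\cap\Sigma^{c'}$. By \eqref{eq:step} and \eqref{eq:shadow}, $\Phi_1(u)\in A$. The trajectory joins $u$ to $\Phi_1(u)$ in $\Sigma^{c'}$, so $u\in A$. Hence $\Rcal\cap\Sigma^{c'}=A$, and $c'$ is good. This contradicts the definition of $c$. \qed

\section{Main result: a more general setting}\label{s:general}
We now drop Hypothesis C, the kernel condition and the regularity of $F$. Solutions of \eqref{eq:stat} may then bifurcate from $u_*$, so $W$ is multivalued. Fix a $G_\mu$-slice $S=u_*+X$ and put
\[
\Lambda_r=\{u\in S\mid\|u-u_*\|<r,\ \Lcal_{\xi_*}(u)<\Lcal_{\xi_*}(u_*)\}.
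\]

\begin{definition}
The \emph{topological index} $\nu$ of $u_*$ is the least $k\ge0$ with the following property. There is $r>0$ such that, for every $r'\in(0,r)$, some continuous map from the sphere $\mathbb S^{k-1}$ to $\Lambda_{r'}$ has no continuous extension from the $k$-disc to $\Lambda_r$. If there is no such $k$, then $\nu=\infty$.
\end{definition}

This is a homotopical version of the lowest degree of a non-trivial critical group \cite{Ch}. The property persists when $r$ is decreased, and does not depend on the choice of an equivalent norm. With $\mathbb S^{-1}=\emptyset$, the value $\nu=0$ means that $u_*$ is a local minimum of $\Lcal_{\xi_*}|_S$. One has $\nu\le1$ at a mountain pass, where two components of $\Lambda_r$ accumulate at $u_*$. If $\Bcal|_X$ is non-degenerate with Morse index $n$, then $\nu\le n$. Indeed, the $\Bcal$-orthogonal projection onto a maximal negative subspace $Y$ does not vanish on $\Lambda_r-u_*$, which contains the small spheres of $Y$.

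\begin{theorem}\label{thm:general}
Suppose Hypotheses A and B hold and $\Bcal$ is essentially coercive. Let $M\ni\xi_*$ be a $C^2$ submanifold of $\g$ such that
\begin{enumerate}[label=(\roman*)]
\item $\dim M\ge\nu$;
\item $\eta u_*\ne0$ for all non-zero $\eta\in T_{\xi_*}M$;
\item $\Acal(u,\xi)>0$ whenever $(u,\xi)\in S\times M$ is close to and different from $(u_*,\xi_*)$, and $u$ is a critical point of $\Lcal_\xi|_S$.
\end{enumerate}
Then $u_*$ is a strict local minimum of $H$ on $S\cap\Sigma$. It is confined, and hence orbitally stable.
\end{theorem}

Condition (iii) says that all branches of $W$ lie above the tangent plane along $M$. By the next lemma, when $G$ is commutative or $\mu$ is generic, it concerns only true solutions of \eqref{eq:stat}.

\begin{lemma}\label{lem:true}
Suppose Hypotheses A and B hold, $\Bcal$ is essentially coercive, and $\dim\g_{\mu'}$ is constant for $\mu'$ near $\mu$. If $(u,\xi)$ is close to $(u_*,\xi_*)$ and $u$ is a critical point of $\Lcal_\xi|_S$, then $D_u\Lcal_\xi=0$.
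\end{lemma}
\begin{proof}
We have $D_u\Lcal_\xi=\ell=\sum\lambda_i\ell_i$ for some real $\lambda_i$. Let $\eta\in\g_{F(u)}$ and $g=e^{t\eta}$, so that $\Lcal_\xi(gu)=\Lcal_\xi(u)$. By \eqref{eq:equiv}, $D_{gu}\Lcal_{\Ad_g\xi}=\ell\circ g^{-1}$. As $\ell$ is in the span of $\Jcal\Dcal$, this gives $\|D_{gu}\Lcal_\xi-D_u\Lcal_\xi\|=O(t)$. Lemma~\ref{lem:fred}(2), with the $\ell_i'$ in $\Jcal\Dcal$, yields $\|gu-u\|=O(t)$. By Taylor's formula $\ell(gu-u)=O(t^2)$, so
\[
\sum_i\lambda_i\,\tfrac{\rd}{\rd t}\ell_i(e^{t\eta}u)\big|_{t=0}=0.
\]
Since its dimension is constant, $\g_{F(u)}$ contains vectors close to each $\eta_j$. These give a linear system for the $\lambda_i$ whose matrix is close to the identity. Hence $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We study $\Acal$ as a function of both variables. That Lagrange multipliers shift Morse indices is classical; see \cite{SX}. Put $k=\dim M$. Using a chart, identify $S\times M$ near $(u_*,\xi_*)$ with a neighbourhood of $0$ in $X\times\R^k$, where $\R^k=T_{\xi_*}M$. Give $X$ a Hilbert norm. The origin is a critical point of $\Acal$, with essentially coercive Hessian
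\[
\mathcal Q((v,\eta),(v',\eta'))=\Bcal(v,v')-\eta\cdot DF(v')-\eta'\cdot DF(v).
\]

\emph{Step 1: splitting off $k$ negative directions.} We have $E=X\oplus\g_\mu u_*$, and $DF$ vanishes on $\g_\mu u_*$. So by (ii), $\eta\mapsto\eta\cdot DF|_X$ is injective on $\R^k$. Choose a linear map $\iota:\R^k\to X$ with $\eta'\cdot DF(\iota\eta)=\langle\eta,\eta'\rangle$. For $\kappa$ large, $\mathcal Q$ is negative definite on $V=\{(\iota\eta,\kappa\eta)\mid\eta\in\R^k\}$. Let $V'$ be its $\mathcal Q$-orthogonal complement.

For small $w\in V'$, the function $\Acal(w+\cdot)$ on $V$ has a unique critical point $\beta(w)$ near $0$, which is a maximum. The map $\beta$ is $C^1$, with $\beta(0)=0$ and $D_0\beta=0$. The function $\phi(w)=\Acal(w+\beta(w))$ satisfies $D_w\phi=D_{w+\beta(w)}\Acal|_{V'}$. It is therefore $C^2$, with Hessian $\mathcal Q|_{V'}$ at $0$. In the local coordinates $(w,y)\mapsto w+\beta(w)+y$, with $y\in V$, the function $\Acal$ decreases along rays in $y$, and
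\begin{equation}\label{eq:split}
\Acal\le\phi(w)-c\|y\|^2.
\end{equation}

\emph{Step 2: descent at fixed velocity.} Let $r$ be as in the definition of $\nu$, and small. For a neighbourhood $U$ of $0$ in $X\times\R^k$, put $\mathcal Z=\{\Acal\le0\}\cap U\setminus\{0\}$. We claim that, if $U$ is small, there is a continuous map $\pi:\mathcal Z\to\Lambda_r$ whose restriction to $\Lambda_{r'}\times\{0\}$, for small $r'$, is homotopic in $\Lambda_r$ to the inclusion.

By (iii) and Lemma~\ref{lem:fred}(2), there is $c_0>0$ such that $\|\nabla_v\Acal(v,\eta)\|\ge c_0$ whenever $r/4\le\|v\|\le r/2$, $\Acal(v,\eta)\le0$ and $\eta$ is small. Let $\varepsilon=c_0r/8$. Choose $U$ so that, for $(v,\eta)\in U$, this bound applies to $\eta$ and
\[
\|v\|<r/4,\qquad\Acal(v,\eta)>-\varepsilon,\qquad\sup_{\|v'\|\le r}|\Acal(v',\eta)-\Acal(v',0)|<\varepsilon.
\]
Follow the flow $\dot v=-\nabla_v\Acal(v,\eta)$ from a point of $\mathcal Z$. Crossing the annulus lowers $\Acal$ by at least $2\varepsilon$, so $\|v\|<r/2$ as long as $\Acal\ge-\varepsilon$. The initial point is not critical, by (iii), so $\Acal$ becomes negative at once. If the level $-\varepsilon$ were never reached, Lemma~\ref{lem:fred}(2) would give a critical point of $\Acal(\cdot,\eta)$ with $\Acal<0$, against (iii). So this level is reached, and transversally. Let $\pi(v,\eta)$ be the position at that time. It depends continuously on $(v,\eta)$ and lies in $\Lambda_r$. For $\eta=0$, the flow provides the homotopy.

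\emph{Step 3: $\phi$ has a strict local minimum at $0$.} Suppose not. Choose $\rho,\rho'>0$ such that $U$ contains the set $\{\|w\|\le\rho',\|y\|\le\rho\}$ and $\phi(w)<c\rho^2$ for $\|w\|\le\rho'$. There is $w_0\ne0$ with $\|w_0\|<\rho'$ and $\phi(w_0)\le0$. In particular $\mathcal Z\neq\emptyset$, so $\Lambda_r\ne\emptyset$ and $\nu\ge1$.

Take $r'$ so small that $\Lambda_{r'}\times\{0\}\subset\{\|w\|<\rho',\|y\|<\rho\}$, and let $\sigma:\mathbb S^{\nu-1}\to\Lambda_{r'}\times\{0\}$ be continuous. Since $\nu-1<\dim V$, smooth approximation and Sard's theorem give a small homotopy, inside the open set $\{\Acal<0\}$, after which the $y$-component of $\sigma$ does not vanish. Push this component radially to $\|y\|=\rho$. Next move the $w$-component linearly to $w_0$. Finally contract the $y$-component to $0$. By \eqref{eq:split}, all these homotopies take place in $\mathcal Z$. Composing with $\pi$, we see that every such $\sigma$ is null-homotopic in $\Lambda_r$. This contradicts the definition of $\nu$.

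\emph{Step 4: conclusion.} By Step 3 and Lemma~\ref{lem:fred}(3), $\phi$ has a positive infimum on every small closed annulus about $0$. The form $\mathcal Q$ pairs $\{0\}\times\R^k$ non-degenerately with $V$. So for small $v\in X$, the equation $D_{(v,\eta)}\Acal|_V=0$ has a $C^1$ solution $\eta(v)$ with $\eta(0)=0$. Then $(v,\eta(v))=w+\beta(w)$, with $\|w\|$ comparable to $\|v\|$, and $\Acal(v,\eta(v))=\phi(w)$. Returning to the original norm, we obtain for every small $r_1>0$
\[
\inf\{H(u)-h+C|F(u)-\mu|\ \mid\ u\in S,\ \|u-u_*\|=r_1\}>0.
\]
This gives the strict minimum, and confinement follows from Lemma~\ref{lem:paths}.
\end{proof}

The proof uses only the $G_\mu$-invariance of $H$. It therefore applies to $H_\kappa=H-\kappa|F-\mu|^2$, which agrees with $H$ on $\Sigma$ and defines the same notion of confinement. With this freedom, the criterion detects every regular strict minimum.

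\begin{proposition}
Suppose $F$ is regular at $u_*$, and $u_*$ is a strict local minimum of $H$ on $S\cap\Sigma$. For $\kappa$ large, $H_\kappa$ satisfies conditions (i)--(iii) of Theorem~\ref{thm:general} with $M=\g$.
\end{proposition}
\begin{proof}
Condition (ii) is regularity. Take $C^2$ coordinates $(x,y)$ on $S$, centred at $u_*$, with $y=F-\mu$. For $\kappa$ large, the function $\Acal_\kappa$ associated with $H_\kappa$ is strictly concave in $y$ near the origin. Where $\partial_y\Acal_\kappa=0$, we thus have
\[
\Acal_\kappa(x,y,\xi)\ge\Acal_\kappa(x,0,\xi)=H(x,0)-h\ge0.
\]
Equality throughout forces $x=y=0$, and then $\xi=\xi_*$. This proves (iii). It also shows that $\partial_y\Acal_\kappa(\cdot,\xi_*)$ does not vanish on $\Lambda_r$. On the small spheres $\{x=0,|y|=\rho\}\subset\Lambda_{r'}$ this map points inwards, so it has degree $\pm1$. Hence $\nu\le m$.
\end{proof}

\section{Optimality of the slope condition}\label{s:optimal}
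We now produce the kicks of Theorem~\ref{thm:main}(d) by an autonomous Hamiltonian mechanism. The result is a conservative analogue of dissipation induced instability \cite{BKMR}. The use of auxiliary angles as a clock is inspired by Herman's coupling lemma \cite{MS}, and the summation over scales by \cite{Do}.

On $\C^{d+1}$ we use the actions $I_j=\pi|z_j|^2$ and the conjugate angles $\theta_j\in\R/\mathbb Z$, for $0\le j\le d$. The group $G$ acts trivially on $z$.

\begin{theorem}\label{thm:optimal}
In the setting of Theorem~\ref{thm:main}, suppose that $\dim E<\infty$, that $G$ is compact and that $u_*$ has trivial stabilizer. Suppose the slope condition fails. For every integer $k\ge2$ there are $d$, positive frequencies $\alpha_0,\dots,\alpha_d$, and $G$-invariant functions $R$ of arbitrarily small $C^k$ norm, vanishing to order $k$ on $\{z=0\}$, such that
\[
\tilde H(u,z)=H(u)+\sum_{j=0}^d\alpha_jI_j+R(u,z)
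\]
has the following properties. It satisfies the hypotheses of Theorem~\ref{thm:main} at $(u_*,0)$ with the same $W$ and $n$, and $(u_*,0)$ is orbitally unstable, even modulo the full group $G$.
\end{theorem}

\begin{proof}
\emph{Step 1: short chains.} Near the class of $u_*$, the quotient $\Sigma/G_\mu$ is a smooth symplectic manifold, embedded in $E/G$, and invariant Hamiltonians induce Hamiltonian flows on it (Marsden--Weinstein reduction \cite{AM}). Let $x$ be Darboux coordinates centred at that class, extended to smooth $G$-invariant functions on $E$ with compact support. Let $f(x)=H-h$ be the reduced Hamiltonian, with vector field $X_f$ and flow $\varphi_t$. The origin is an equilibrium.

Property (d) fails. So there is a small $r>0$ such that, for every $\delta>0$, there is a sequence $x_0=0,\dots,x_T$ with $|x_T|\ge r$ and
\[
|x_q|<r,\qquad f(x_q)<\delta,\qquad|x_{q+1}-\varphi_1(x_q)|<\delta\qquad(q<T).
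\]
Divide the ball $\{|x|<r\}$ into at most $C\delta^{-\dim E}$ cells of diameter less than $\delta$. Each time the sequence enters a cell, skip to its last visit to that cell. We may thus assume $T\le C\delta^{-\dim E}$, with jumps smaller than $2\delta$.

\emph{Step 2: kicks as forces.} Let $\lambda\ge0$ be smooth and $1$-periodic, with integral one over a period and support in $(1-\tau,1)$ modulo $1$. Let $\psi(b)$ be the value at time one of the solution of
\[
\dot x=X_f(x)+\lambda(t)b,\qquad x(0)=x_q.
\]
If $L$ is a local Lipschitz constant of $X_f$, Gronwall's lemma gives $|\psi(b)-\varphi_1(x_q)-b|\le L\tau e^{L\tau}|b|$. Fix $\tau$, independently of $\delta$, so that this is at most $|b|/2$. The map $b\mapsto b+x_{q+1}-\psi(b)$ then sends the closed ball of radius $4\delta$ into itself. By Brouwer's theorem there is $b_q$ with $|b_q|\le4\delta$ and $\psi(b_q)=x_{q+1}$. The constant field $b_q$ is generated by a linear Hamiltonian $K_q(x)$ of size $O(\delta)$. Along the forced trajectory, $f+\lambda K_q\le C\delta$.

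\emph{Step 3: the clock.} Fix $d>2k\dim E$ and $\alpha_0=1$. Choose $\alpha=(\alpha_1,\dots,\alpha_d)\in(0,1)^d$ and $c>0$ such that
\[
\rd(q\alpha,\mathbb Z^d)\ge3c\,q^{-2/d}\qquad\text{for all integers }q\ge1.
\]
This is possible because the excluded set has measure at most $Cc^d\sum q^{-2}$. Put $\rho=cT^{-2/d}$. The points $q\alpha$, $0\le q<T$, are $3\rho$-separated in $\R^d/\mathbb Z^d$. Let $\chi$ be a smooth function on this torus, equal to $1$ near $0$, supported in the ball of radius $\rho$, with $\|\chi\|_{C^k}\le C\rho^{-k}$.

Let $a(I)$ be a product of smooth cut-offs in the single variables $I_j$. We take it supported where $I_0\ge\frac12$ and $|I_j-1|\le\frac12$ for $j\ge1$, and equal to $1$ where $I_0\ge1$ and $|I_j-1|\le\frac14$ for $j\ge1$. For $\sigma>0$, with $\theta=(\theta_1,\dots,\theta_d)$ and $\theta_0\in[0,1)$, set
\[
R_\sigma=a(I/\sigma)\,\lambda(\theta_0)\sum_{q=0}^{T-1}\chi\big(\theta-(q+\theta_0)\alpha\big)K_q(x).
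\]
This function is smooth, because $\lambda$ vanishes near the integers. Its terms have disjoint supports, so
\begin{equation}\label{eq:small}
\|R_\sigma\|_{C^k}\le C_\sigma\,\delta\rho^{-k}\le C'_\sigma\,\delta^{1-2k\dim E/d}.
\end{equation}
For fixed $\sigma$, this tends to zero with $\delta$.

Take $R=R_\sigma$, and start from $u=u_*$, all angles zero, $I_0=2\sigma$ and $I_j=\sigma$ for $j\ge1$. The momentum stays equal to $\mu$. As long as $I_0>\sigma$, we have $\theta_0=t$ and $\theta=t\alpha$ modulo $1$, and $I_j=\sigma$ for $j\ge1$. Indeed, for $q\le t\le q+1$, the coupling equals $\lambda(\theta_0)K_q(x)$ in a neighbourhood of this curve. Consequently $x(t)$ is the forced trajectory of Step 2. Conservation of energy gives $I_0=2\sigma-f-\lambda K_q\ge2\sigma-C\delta$. If $C\delta<\sigma$, this description is valid up to time $T$, when $|x|\ge r$.

\emph{Step 4: summation.} Let $R=\sum_{l\ge1}R_{4^{-l}}$. By \eqref{eq:small}, we can choose $\delta$ in each term so that the series converges in $C^k$ and its sum is as small as we wish. The supports are pairwise disjoint and avoid $\{z=0\}$, so $R$ vanishes there to order $k$. The trajectories of Step 3 are trajectories of $\tilde H$. They start arbitrarily close to $(u_*,0)$ and reach $|x|\ge r$. Since $x$ is Lipschitz and vanishes on $Gu_*$, this proves instability.

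The flow of $\tilde H$ is complete, because $R$ has bounded derivatives and compact support in $u$. The points $(u_\xi,0)$ solve the stationary equation with the same $W$. The Hessian at $(u_*,0)$ is the direct sum of $\Bcal$ and a positive definite form, so its kernel and Morse index are unchanged.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $G=\mathbb T^m$, let $W$ be any $C^2$ germ at $\xi_*\in\R^m$, and let $n\ge p+d_0$ be an integer, as Lemma~\ref{lem:ann} requires. There exist systems satisfying the hypotheses of Theorem~\ref{thm:main} with the data $(W,n)$. The relative equilibrium is orbitally stable in all of them if and only if the slope condition holds.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:optimal}, it suffices to construct one such system in finite dimension, with $u_*$ having trivial stabilizer. Let $\g=P\oplus N$ as in Section~\ref{s:main}, and let $\mu=-D_{\xi_*}W$. Take $E=\C^m\times\R^{2n}$, with coordinates $\zeta\in\C^m$ and $(a,w,y)\in P\times\R^{n-p-d_0}\times\R^n$. The torus rotates the $\zeta_j$, with momentum $F_j=\mu_j+\frac12(|\zeta_j|^2-1)$. Near the orbit of $u_*=(1,\dots,1;0)$, put
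\[
H=\max_{b\in N}\big[W(\xi_*+a+b)+(\xi_*+a+b)\cdot F\big]-|w|^2+|y|^2,
\]
where the maximum is taken near $b=0$. The maximizer is $C^1$ in $(a,F)$, so $H$ is $C^2$, like $\phi$ in Section~\ref{s:general}. Extend $H$ to an invariant function with compact support.

The function $\Lcal_\xi$ is obtained by maximizing over $b$ in
\[
W(\xi')+(\xi'-\xi)\cdot F-|w|^2+|y|^2,\qquad\xi'=\xi_*+a+b.
\]
As a function of $(\xi',F,w,y)$, this has the critical point $(\xi,-D_\xi W,0,0)$, with value $W(\xi)$. It is non-degenerate, of index $m+n-p-d_0$. Maximizing over $b$ preserves non-degeneracy and lowers the index by $\dim N=m-p-d_0$. So $\Bcal$ has index $n$ and kernel $\g u_*$.
\end{proof}

\begin{remark}\label{rem:gyro}
An individual system may be stable although the slope condition fails. Take $m=n=2$, $\xi_*=0$ and $W=-|\xi|^4$ above, with $(a_1,a_2)$ and $(y_1,y_2)$ as conjugate pairs. Then $F$, $|y|^2$ and $-|a|^4+a\cdot F$ are separately conserved, so $u_*$ is orbitally stable. Note also that Theorem~\ref{thm:optimal} is limited to finite dimension and finite $k$. For a given infinite dimensional system, the converse we prove is Theorem~\ref{thm:main}(d).
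\end{remark}

\section{Examples}\label{s:examples}
\subsection{Schr\"odinger equations coupled at a point}
Let $E=H^1(\R,\C^2)$, let $G=\mathbb T^2$ act by phase rotations, and take
\[
H(u)=\frac12\int_\R|u'|^2-V(|u_1(0)|^2,|u_2(0)|^2),\qquad F_j(u)=\frac12\int_\R|u_j|^2,
\]
with $V$ smooth. We study confinement, which gives stability for all solutions that are continuous in $H^1$ and conserve $H$ and $F$.

For $\xi_j=-\kappa_j^2$ with $\kappa_j>0$, write $u_j=c_je^{-\kappa_j|x|}+r_j$ with $r_j(0)=0$, and put $s_j=|c_j|^2$. Then
\[
\Lcal_\xi(u)=\kappa\cdot s-V(s)+\frac12\sum_j\int_\R\big(|r_j'|^2+\kappa_j^2|r_j|^2\big).
\]
Let $W$ be any smooth germ at $\xi_*=(-1,-1)$ with gradient $(-1,-1)$. As a function of $\kappa$, it has gradient $(2,2)$ and Hessian $4D^2W+2\,\mathrm{Id}$ at $\kappa=(1,1)$. Suppose this matrix is invertible, and let $V$ coincide near $s=(2,2)$ with the local Legendre transform of that function of $\kappa$. The formula above then gives a family of standing waves with action $W$. It also shows that $\Bcal$ is essentially coercive with kernel $\g u_*$, and that $n$ is the number of positive eigenvalues of $4D^2W+2\,\mathrm{Id}$. Both components of $u_*$ are non-zero, so $F$ is regular. Write $\xi=\xi_*+(a,b)$.

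First take Peano's surface $W_*=-(b-a^2)(b-2a^2)$. Here $n=1$, $p=0$ and $d_0=1$. On every straight line through $\xi_*$, the function $W_*$ has a strict local \emph{maximum}, so no convexity test along a line can give stability. But on the ridge $b=\frac32a^2$ one has $W_*=\frac14a^4$. The standing wave is therefore confined, and \eqref{eq:Hgrowth} holds with exponent $4$.

Next take $W_*=a^4-\lambda a^2b^2+b^4$. Here $D^2W=0$ and $n=2$. The standing wave is confined exactly when $\lambda<2$, although $W$ is not convex for any $\lambda>0$.

\subsection{Coupled cubic Schr\"odinger equations}
Consider on the line the system
\[
i\partial_tu_1+u_1''+(\alpha|u_1|^2+\delta|u_2|^2)u_1=0,\qquad i\partial_tu_2+u_2''+(\delta|u_1|^2+\gamma|u_2|^2)u_2=0
\]
of \cite[Section 8.2]{DR}, where $G=\R^3$ acts by two phases and translations. Let $u_*\ne0$ be a soliton with velocity $\xi_*=(\omega_1,\omega_2,0)$, $\omega_j<0$. Suppose it is isolated among the solutions in $S$ with that velocity, and that $\nu\le1$. Then it is orbitally stable, whatever the kernel of $\Bcal$.

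Indeed, $\Bcal$ is a compact perturbation of a coercive form. Take $M=\{\lambda\xi_*\mid\lambda>0\}$. The scaling $u\mapsto\lambda^{1/2}u(\lambda^{1/2}\cdot)$ maps solutions of velocity $\xi_*$ bijectively to solutions of velocity $\lambda\xi_*$, and multiplies their action by $\lambda^{3/2}$. The action $w=\Lcal_{\xi_*}(u_*)$ is positive, and differentiation at $\lambda=1$ gives $\xi_*\cdot\mu=-\frac32w$. By Lemma~\ref{lem:true} and isolation, every critical point in condition (iii) is a rescaling of $u_*$, up to symmetry. It therefore satisfies
\[
\Acal=w\big(\lambda^{3/2}-1-\tfrac32(\lambda-1)\big)>0\qquad(\lambda\ne1),
\]
and Theorem~\ref{thm:general} applies.

\section{On the link with De Bi\`evre--Rota Nodari}\label{s:link}
Theorems 3.1 and 6.3 of \cite{DR} assume that $d_0=0$, that $\Ker\Bcal=\g_\mu u_*$, that the positive spectrum of the Hessian is separated from zero, and that $p=n$. The second also assumes a G\aa rding inequality. Hypothesis B is used there, as here, to pass to stability.

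These assumptions imply those of Theorem~\ref{thm:main}. The condition $d_0=0$ gives the regularity of $F$. The spectral assumptions give coercivity on the positive spectral subspace, which has finite codimension; in the Banach setting, see the proof of \cite[Lemma 6.4]{DR}. The condition $p=n$ gives $W_*\ge c|\xi-\xi_*|^2$ on an $n$-dimensional affine disc. Here $S=S_0$, and Lemma~\ref{lem:lower} yields $H(u)-h\ge c\|u-u_*\|^2$ on $S\cap\Sigma$ near $u_*$. Hence $\Bcal$ is coercive on one, and therefore on every, closed complement of $\Ker\Bcal$ in $\Ker DF$. This is the conclusion of \cite{DR}.

Conversely, under their kernel condition and at a regular point, the case $s=2$ of Theorem~\ref{thm:main} shows that $p=n$ is necessary for quadratic growth. At this quadratic level, the equivalence also follows from the classical index formula for restricted forms \cite{Mad}. What is new in Theorem~\ref{thm:main} is the treatment of all the cases that the Hessian does not decide.

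Finally, \cite[Section 9.2]{DR} leaves open whether the criterion of \cite{GSS2} can apply when theirs does not. By \cite[Corollary 9.3]{DR}, this would require $p=n$ and $d_0>0$. Lemma~\ref{lem:ann} shows that it cannot happen at a regular relative equilibrium.

\begin{thebibliography}{99}
\bibitem{AM} R. Abraham and J. E. Marsden, \emph{Foundations of Mechanics}, 2nd ed., Benjamin/Cummings, 1978.
\bibitem{BJK} T. Beretti, A. Jentzen and B. Kuckuck, \emph{Resolution of the converse Lagrange--Dirichlet conjecture: stability classification for locally definable potentials}, arXiv:2612.37970.
\bibitem{BKMR} A. Bloch, P. S. Krishnaprasad, J. E. Marsden and T. S. Ratiu, \emph{Dissipation induced instabilities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 37--90.
\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.
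\bibitem{CP} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. 56 (2003), 1565--1607.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.
\bibitem{DGR} S. De Bi\`evre, F. Genoud and S. Rota Nodari, \emph{Orbital stability: analysis meets geometry}, Lecture Notes in Math. 2146, Springer, 2015, 147--273.
\bibitem{DR} S. De Bi\`evre and S. Rota Nodari, \emph{Orbital stability via the energy-momentum method: the case of higher dimensional symmetry groups}, Arch. Ration. Mech. Anal. 231 (2019), 233--284; arXiv:1605.02523.
\bibitem{Do} R. Douady, \emph{Stabilit\'e ou instabilit\'e des points fixes elliptiques}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 1--46.
\bibitem{Fu} N. Fukaya, \emph{Instability of solitary waves for a generalized derivative nonlinear Schr\"odinger equation in a borderline case}, Kodai Math. J. 40 (2017), 450--467.
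\bibitem{GSS1} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry I}, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{GSS2} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry II}, J. Funct. Anal. 94 (1990), 308--348.
\bibitem{Mad} J. H. Maddocks, \emph{Restricted quadratic forms and their application to bifurcation and stability in constrained variational principles}, SIAM J. Math. Anal. 16 (1985), 47--68.
\bibitem{Mae} M. Maeda, \emph{Stability of bound states of Hamiltonian PDEs in the degenerate cases}, J. Funct. Anal. 263 (2012), 511--528.
\bibitem{MS} J.-P. Marco and D. Sauzin, \emph{Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems}, Publ. Math. IH\'ES 96 (2002), 199--275.
\bibitem{Oh} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.
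\bibitem{PRW} G. W. Patrick, M. Roberts and C. Wulff, \emph{Stability of Poisson equilibria and Hamiltonian relative equilibria by energy methods}, Arch. Ration. Mech. Anal. 174 (2004), 301--344.
\bibitem{PK} D. E. Pelinovsky and Yu. S. Kivshar, \emph{Stability criterion for multicomponent solitary waves}, Phys. Rev. E 62 (2000), 8668--8676.
\bibitem{SX} S. Schecter and G. Xu, \emph{Morse theory for Lagrange multipliers and adiabatic limits}, J. Differential Equations 257 (2014), 4277--4318.
\bibitem{Sh} J. Shatah, \emph{Stable standing waves of nonlinear Klein--Gordon equations}, Comm. Math. Phys. 91 (1983), 313--327.
\bibitem{Sk} D. V. Skryabin, \emph{Stability of multi-parameter solitons: asymptotic approach}, Phys. D 139 (2000), 186--193.
\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, \emph{Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. 16 (1973), 783--789.
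\end{thebibliography}
\end{document}
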